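# Partition Function and Three-Loop Tachyon Beta Function on a Curved Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the off-shell disk partition function of a bosonic D$p$-brane of arbitrary shape in flat space through order $\alpha'^2$, with the tachyon included. We also compute the beta functions of the tachyon and of the embedding through three loops. A single differential operator gives both. The partition function keeps its flat form after an explicit local shift of the tachyon, and we find the curvature terms that this shift adds to the tachyon beta function.

## 1 Introduction and Summary

The disk partition function of a flat D-brane is the Born–Infeld action [1]. Fujimura [2] argued that this form survives on a curved D1-brane at order $\alpha'$, with the curvature appearing as an inhomogeneous term in the tachyon beta function.

The one-loop running of the embedding is mean curvature flow [3]. Rychkov [4] obtained the two-loop beta function of a curve and the two-loop equation of motion for any $p$. The order $\alpha'$ action is also known with bulk curvature [5] and with a gauge field [6]. For spheres there are two-loop results [7] and proposed exact solutions [8]. For the superstring, the on-shell $\alpha'^2$ action [9] and the three-loop beta function of a holomorphic gauge field [10] are known. To our knowledge, neither the three-loop beta functions nor the off-shell $\alpha'^2$ partition function has been obtained for a bosonic brane of general shape. We derive both.

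Let $f$ be the embedding, $h_{ab}$ the induced metric, $K_{ab}=\nabla_a\nabla_bf$ and $H=h^{ab}K_{ab}$. Regarding the normal components $K^i$ as matrices, define

$$
\begin{gathered}
M=K^iK^i,\qquad (Q_0)_{ab}=\nabla_aK_{cd}\cdot\nabla_bK^{cd},\qquad Q_1=M^2,\\
Q_2=K^iMK^i,\qquad Q_3=K^iK^jK^iK^j,\qquad Q_4={\rm tr}(K^iK^j)\,K^iK^j .
\end{gathered}
$$

We write $|K|^2={\rm tr}\,M$, $q_r={\rm tr}\,Q_r$ and $\zeta_2=\pi^2/6$.

In minimal subtraction, at the scale fixed in Sect. 2, the partition function is

$$
Z={\cal N}\int d^{p+1}\sigma\sqrt h\;e^{-\tilde T},\qquad \tilde T=T+\alpha'|K|^2-\alpha'^2W+O(\alpha'^3). \tag{1.1}
$$

Here $\cal N$ is the flat-brane constant and, with $A_{ab}=\nabla_a\nabla_bT+H\cdot K_{ab}$,

$$
W=\Big(2+\frac{\zeta_2}2\Big)q_0-\Big(5+\frac{\zeta_2}2\Big)q_1+(4+\zeta_2)q_3-(2+\zeta_2)q_4+\frac{\zeta_2}2A^{ab}(A_{ab}+M_{ab}). \tag{1.2}
$$

To all orders, and up to reparametrization, the beta functions have the form

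$$
\beta_T=-(T+LT),\qquad \beta_f=-Lf \tag{1.3}
$$

with the same operator $L$. Through three loops,

$$
\begin{aligned}
L={}&\alpha'\nabla^2+2\alpha'^2M^{ab}\nabla_a\nabla_b+4\alpha'^3\,(-Q_0+Q_1+2Q_2-2Q_3+Q_4)^{ab}\nabla_a\nabla_b\\
&+2\zeta_2\alpha'^3\Big[K^{ab}\!\cdot K^{cd}\,\nabla_a\nabla_b\nabla_c\nabla_d+(-Q_0+Q_1-2Q_3+3Q_4)^{ab}\nabla_a\nabla_b\Big].
\end{aligned} \tag{1.4}
$$

Thus $\beta_T$ is homogeneous in $T$. An inhomogeneous term appears for $\tilde T$, the field in which $Z$ looks flat. It is given in (3.13), which corrects the order $\alpha'$ term of [2] and adds the next order.

The results are perturbative and hold for any dimension and codimension. They include exactly a gauge field polarized along flat, translation-invariant directions, which covers the tube with flux mentioned in [2]. A general gauge field is not treated.

Sect. 2 sets up the expansion and derives (1.3). In Sect. 3 we compute the partition function and then the beta functions, and check the results.

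## 2 Setup – Tangent Plane Expansion

We use Euclidean signature. The results are tensor polynomials and continue directly to Lorentzian signature. Integrating out the interior of the unit disk gives

$$
S=\frac1{2\alpha'}\sum_{k\in\mathbb Z}|k|\,X_k\cdot X_{-k}+\overline{T(X)}, \tag{2.1}
$$

where $X(\theta)=\sum_kX_ke^{ik\theta}$ lies on the brane and a bar denotes the average over $\theta$.

Suppose the brane has flat directions $x^u$ on which no field depends, and carries the coupling $i\oint A_u\,dx^u$. The Gaussian integral over $x^u$ gives $\frac1{2\alpha'}\sum_k|k|\,|2\pi\alpha'(A_u)_k|^2$. So $2\pi\alpha'A_u$ acts as an extra component of $f$, as expected from T-duality. For the enlarged embedding, $\sqrt h$ is the Born–Infeld factor. It is therefore enough to study (2.1).

Near a point $f(\sigma)$, write the brane as a graph over its tangent plane, $X-f(\sigma)=(y^a,w^i(y))$. Subscripts on $w$ and $T$ denote $y$-derivatives. At $y=0$,

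$$
w=w_a=0,\quad w_{ab}=K_{ab},\quad w_{abc}=\nabla_aK_{bc},\quad T_{ab}=\nabla_a\nabla_bT,\quad \partial_a\Gamma^e_{cd}=K_{ae}\cdot K_{cd}. \tag{2.2}
$$

We treat the zero mode as a collective coordinate [11], fixing $\sigma$ by $\partial_af\cdot(\bar X-f)=0$. This condition says $\bar y=0$, and its $\sigma$-derivative gives the Jacobian. Hence

$$
Z={\cal N}\int d^{p+1}\sigma\sqrt h\,\Big\langle\det(\delta_{ab}-K_{ab}\cdot\bar w)\,
\exp\Big[-\frac1{2\alpha'}\sum_k|k|\,|w(y)_k|^2-\overline{T(y)}\Big]\Big\rangle , \tag{2.3}
$$

where $y$ is a free field without zero mode. We project onto the renormalized brane, so counterterms enter only through $w$ and $T$.

**The Green function**

As in long-range models [7], we replace $|k|$ by $\mu^{-\epsilon}|k|^{1+\epsilon}$ for all components of $X$. Graphs then contain $y$-lines $\alpha'D$ and normal lines $E/\alpha'$, where

$$
D(k)=\frac{\mu^\epsilon}{|k|^{1+\epsilon}}\quad(k\ne0),\qquad D(0)=0,\qquad E(k)=-\mu^{-\epsilon}|k|^{1+\epsilon}. \tag{2.4}
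$$

Each $w$ vertex is the end of one normal line, except for the insertions $\bar w$. Power divergences are defined by analytic continuation in the exponents of the lines. In particular $\delta(0)=0$, so the local measure drops out.

We evaluate $Z$ at the scale where the tadpole is a pure pole:

$$
\sum_kD(k)=2\mu^\epsilon\zeta(1+\epsilon)=c,\qquad c\equiv\frac2\epsilon . \tag{2.5}
$$

As $\epsilon\to0$ this gives $\mu=e^{-\gamma}$, with $\gamma$ Euler's constant. Define $\Phi$ by

$$
\int dk\,e^{ik\theta}|k|^{x-1}=\Phi(x)|\theta|^{-x},\qquad \Phi(x)=2\Gamma(x)\cos\frac{\pi x}2 . \tag{2.6}
$$

Near $\theta=0$ the Green function is $c+\mu^\epsilon\Phi(-\epsilon)|\theta|^\epsilon$ plus a smooth even function that vanishes at $0$. The kernel of $E$ is likewise a pure power plus a smooth even function.

**Counterterms**

We use two standard properties of minimal subtraction [12].

1. After subdivergences are subtracted, the pole part of an irreducible graph is a homogeneous polynomial in its external momenta. Its degree is the degree of divergence, and it does not depend on the infrared regulator.
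2. The subtraction factorizes for graphs joined at a single vertex.

Call a vertex of a subgraph *open* if no normal line of that subgraph ends on it. A connected subgraph with $I_y$ $y$-lines, $I_n$ normal lines and $v$ open vertices has $2I_n+v$ vertices, and hence $I_y-I_n-v+1$ loops. Its degree of divergence is

$$
(I_y-I_n-v+1)-I_y+I_n=1-v .
$$

For $v=0$ the pole part is linear in the momenta. It is also even under their reversal, so it vanishes. For $v=1$ the pole part is momentum independent, and it is the same whether the open vertex is $T$ or $w$. All divergences are therefore removed by

$$
w_{\rm bare}={\cal Z}w,\qquad T_{\rm bare}=e^\gamma\mu\,{\cal Z}T,
$$

with one linear differential operator ${\cal Z}={\cal Z}[w]$. The factor $e^\gamma\mu$ makes $T$ dimensionless.

Holding the bare fields and $\alpha'\mu^\epsilon$ fixed gives (1.3) for $\beta=\mu\,d/d\mu$. The $l$-loop term of $L$ is $l$ times the simple-pole residue of the subtracted $l$-loop graphs with one $T$ vertex.

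The regulated action is invariant under ambient rotations and translations. A change of tangent plane is an $\epsilon$-independent change of variables, so it maps pure poles to pure poles. The flow is therefore covariant up to reparametrization, and we may compute $L$ at $y=0$.

## 3 Path Integral

A graph in (2.3) has order $\alpha'^{I_y-I_n}$. Subtracted tadpoles vanish by (2.5). Reducible graphs vanish because $D(0)=E(0)=0$. Apart from the constant $T$, every remaining vertex has at least two $y$-legs.

Through order $\alpha'^2$ this leaves the following connected graphs:

- two $w$ vertices joined by a normal line and by two or three $y$-lines;
- four $K$ vertices with two normal lines, where the $y$-lines form one 4-cycle (two planar pairings and one crossed pairing) or two 2-cycles;
- one insertion of $T+H\cdot w$, whose Hessian is $A_{ab}$, in a triangle with two $K$ vertices;
- two insertions joined by two $y$-lines, including the term $-\frac12{\rm tr}(K\cdot\bar w)^2$ from the determinant.

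Using $\sum D^2=2\zeta_2$ at $\epsilon=0$, we have

$$
\begin{aligned}
\ln\langle\cdots\rangle=-T+\frac{\alpha'}4V_2|K|^2+\alpha'^2\Big[&\frac{V_3}{12}q_0+\frac{I_1}4q_1+\frac{I_3}8q_3+\frac{I_4}{16}q_4\\
&-\frac U2A^{ab}M_{ab}+\frac{\zeta_2}2(A^{ab}A_{ab}-q_4)\Big].
\end{aligned} \tag{3.1}
$$

With $*$ denoting convolution and $\Pi=D*E$, the coefficients are

$$
V_m=\sum E\,D^{*m},\qquad I_1=\sum D^2\Pi^2,\qquad I_4=\sum E^2(D*D)^2 .
$$

The number $U$ is the subtracted value of $\sum D^2\Pi$, and $I_3$ is the subtracted crossed graph.

**The uncrossed graphs**

In position space, the integrand of $V_m$ is a sum of powers $|\theta|^{-2+j\epsilon}$ times smooth even functions. It produces no pole, so we may set $\epsilon=0$:

$$
\sum_mV_m\frac{x^m}{m!}=2\oint\frac{d\theta}{2\pi}\Big|2\sin\frac\theta2\Big|^{-2-2x}=\frac x{1+2x}\,\frac{\Gamma(1-2x)}{\Gamma(1-x)^2}.
$$

Hence

$$
V_2=-4,\qquad V_3=24+6\zeta_2 . \tag{3.2}
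$$

Let ${\cal H}_k=\sum_{j\le k}j^{-1}$ and ${\cal H}^{(2)}_k=\sum_{j\le k}j^{-2}$. For $k>0$ put

$$
\psi_k=\psi_{-k}={\cal H}_k-\frac1{2k},\qquad\psi_0=0,\qquad \chi_k={\cal H}_k^{(2)}-\frac1{2k^2}.
$$

At $\epsilon=0$ and $k>0$,

$$
\Pi(k)=-\sum_{l\ge1}\frac{2\max(k,l)}l=2k(1-\psi_k),\qquad (D*D)(k)=\frac{4\psi_k}k . \tag{3.3}
$$

By the short-distance form of the lines, the summands of $I_1$ and $I_4$ are combinations of powers $|k|^{-j\epsilon}$, with corrections smaller by $k^{-2}$. Since $\zeta(j\epsilon)$ is regular, the limit $\epsilon\to0$ commutes with the regularized sum. That sum, written $\langle\!\langle\cdot\rangle\!\rangle$, is the constant term of $\sum_{k=1}^N$ when expanded in $N'=N+\frac12$ and $\ln N'$. Induction on $N$ gives

$$
\begin{gathered}
\sum_{k=1}^N\psi_k=N'{\cal H}_N-N,\qquad \sum_{k=1}^N\Big(\chi_k+\frac1k\Big)=N'{\cal H}^{(2)}_N,\\
\sum_{k=1}^N\psi_k^2=N'({\cal H}_N^2-2{\cal H}_N)+2N-\frac14{\cal H}^{(2)}_N .
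\end{gathered}
$$

It follows that

$$
\langle\!\langle1\rangle\!\rangle=-\tfrac12,\quad\langle\!\langle\psi\rangle\!\rangle=\tfrac12,\quad\langle\!\langle\psi^2\rangle\!\rangle=-1-\tfrac14\zeta_2,\quad\langle\!\langle\chi+k^{-1}\rangle\!\rangle=-1, \tag{3.4}
$$

and so

$$
I_1=8\langle\!\langle(1-\psi)^2\rangle\!\rangle=-20-2\zeta_2,\qquad I_4=32\langle\!\langle\psi^2\rangle\!\rangle=-32-8\zeta_2 . \tag{3.5}
$$

The subtractions for $U$ are pure poles. We compare the sum with the integral of its large-$k$ form over $|k|>\mu$. The difference is regular at $\epsilon=0$, where it equals

$$
\lim_{N\to\infty}\big[(4{\cal H}_N-2{\cal H}_N^2)-(4\ell-2\ell^2)\big]=0,\qquad \ell=\ln N+\gamma .
$$

The integral is the first entry of the table below, $-c^2(1-\rho/2)$ with $\rho$ as in (3.11). Its finite part gives

$$
U=-\zeta_2 . \tag{3.6}
$$

**The crossed graph**

This graph contains four divergent triangles, each of the form

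$$
\Lambda(k,q)=-\sum_lD(l)D(k-q-l)E(k-l)=c+\text{finite}.
$$

Cut one $y$-line, of momentum $k$. Two triangles remain in the resulting self-energy. Subtracting them gives

$$
\Sigma(k)=\sum_qD(q)\big[-E(k-q)\,(\Lambda(k,q)-c)+\Pi(k)\big]. \tag{3.7}
$$

Subtracting the other two gives $I_3=\sum_kD(k)[\Sigma(k)+2V_2]$.

We can again take $\epsilon\to0$ inside the sums. At large $q$, the summand of (3.7) contains even terms of degree $0$ and odd terms of degree $-1$, and neither kind produces a pole. An even term of degree $-1$ arises only from the region where $l$ stays finite. It equals $-D(q)\Pi(k)$ and cancels in (3.7). Similarly, the even degree $-1$ term of $D(k)\Sigma(k)$ comes from the two triangles through the cut line. It equals $-2V_2D(k)$ and cancels in $I_3$.

At $\epsilon=0$ use

$$
\frac{k-l}{l(l-r)}=\frac1r\Big(\frac q{l-r}-\frac kl\Big),\qquad r=k-q,
$$

and sum over the intervals of $l$ on which the sign is constant. The result is

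$$
\frac{|k-q|}2(\Lambda-c)=\begin{cases}(k+q)\psi_{k-q}+q\psi_q-k\psi_k,&0<q\le k,\\ k\psi_k+|q|\psi_q-(k+|q|)\psi_{k+|q|},&q<0<k.\end{cases}
$$

The case $q>k$ follows from $\Lambda(k,q)=\Lambda(q,k)$. Pairing $q=\pm n$ in (3.7) gives, for $k>0$,

$$
\frac{\Sigma(k)}2=\sum_{n\ge1}\Big(\psi_{n-k}-\psi_{n+k}+\frac{2k}n\Big)+k\sum_{n\ge1}\frac{\psi_{n-k}-\psi_{n+k}}n+2\sum_{n=1}^k\Big(\psi_n-\frac{k\psi_k}n\Big).
$$

The first sum telescopes to $2k\psi_k-2k+1+\frac1{2k}$. The last term equals the same expression minus $2k\psi_k^2$.

For the middle sum, set $\iota_j=1/j$ and $\iota_0=0$, so that $\psi_{j+1}-\psi_j=\frac12(\iota_j+\iota_{j+1})$. Partial fractions give $(\iota*\iota)_k=-2/k^2$ for $k\neq0$, while $(\iota*\iota)_0=-2\zeta_2$. Adding the successive differences in $k$, starting from $k=0$, shows that the middle sum is $-\zeta_2-2\chi_k$. Thus

$$
\Sigma(k)=-4k\Big(\psi_k^2-2\psi_k+2+\frac{\zeta_2}2+\chi_k\Big)+4+\frac2k . \tag{3.8}
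$$

The constant term at large $k$ is $8=-2V_2$, as required. By (3.4),

$$
I_3=-8\Big\langle\!\!\Big\langle\psi^2-2\psi+2+\frac{\zeta_2}2+\chi+\frac1k\Big\rangle\!\!\Big\rangle+4\zeta_2=32+8\zeta_2 . \tag{3.9}
$$

Substituting (3.2), (3.5), (3.6) and (3.9) into (3.1) gives the partition function (1.1)–(1.2).

**$\beta$ function of the tachyon**

Pole parts are local, so we now work on the line, in units $\mu=1$. Put $e_j=|k|^{-1-j\epsilon}$ and $g_j=|k|^{1-j\epsilon}$, so that $E=-g_{-1}$.

To regulate the infrared we take $D=e_1+c\,\delta(k)$, which is a distribution regular at $\epsilon=0$. We also restrict the last loop momentum to $|k|>1$, where $\int_{|k|>1}e_j=c/j$. Both prescriptions give the tadpole $c$, as on the circle.

By (2.6),

$$
|k|^{x-1}*|k|^{x'-1}=\frac{\Phi(x)\Phi(x')}{\Phi(x+x')}\,|k|^{x+x'-1}.
$$

We have $\Phi(x)=\frac2x\exp[-\gamma x-\frac14\zeta_2x^2+O(x^3)]$ and $\Phi(2+x)=-x(1+x)\Phi(x)$. Up to relative order $\epsilon^3$, therefore,

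$$
\begin{aligned}
e_i*e_j&=-c\,\frac{i+j}{ij}\Big(1+\frac{ij}2\zeta_2\epsilon^2\Big)e_{i+j},\\
e_i*g_j&=-\frac ci\,\frac{1-j\epsilon}{1-(i+j)\epsilon}\Big(1+\frac{ij}2\zeta_2\epsilon^2\Big)g_{i+j}.
\end{aligned} \tag{3.10}
$$

In particular,

$$
\begin{gathered}
\Pi=-c(g_{-1}-\rho g_0),\qquad D*D=c^2\delta+2c(e_1-\lambda e_2),\\
\rho=1+\epsilon-\tfrac12\zeta_2\epsilon^2+O(\epsilon^3),\qquad\lambda=1+\tfrac12\zeta_2\epsilon^2+O(\epsilon^3).
\end{gathered} \tag{3.11}
$$

The one-loop tadpole contributes $\alpha'\nabla^2$ to $L$. Graphs with a cut vertex have no simple pole, by factorization. Two families remain through three loops.

*One normal line.* Let $(a,b,m)$ count the $y$-lines from $T$ to the first $w$, from $T$ to the second $w$, and between the two $w$'s. The graph has $a+b+m-1$ loops and weight $1/(2\,a!\,b!\,m!)$. We need $a,b\ge1$ and $a+m,\,b+m\ge2$. This leaves $(1,1,1)$ at two loops, and $(1,1,2)$, $(1,2,1)$, $(2,1,1)$, $(2,2,0)$ at three.

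*Two normal lines.* There are five vertices and five $y$-lines, so every vertex has exactly two $y$-legs. One possibility is a cycle $T,1,2,3,4$, with three pairings by normal lines. The other is a triangle $T,1,2$ joined by the normal lines to a bubble $3,4$.

A proper subgraph that contains all the vertices leaves only tadpoles when contracted. Its subtraction is a pure pole times a positive power of $c$, and does not affect the simple pole. Other subdivergences occur in only two graphs.

The first is the pairing $(14)(23)$. Its inner part is $e_1^2\Pi=-c(e_1-\rho e_2)$, restricted to momenta above $1$. Replace each restricted $e_j$ by $e_j+(c/j)\delta$. The change is a finite, even, compactly supported distribution of zero integral, so it contributes no pole. The counterterm of the triangle $T,1,4$ removes the $\delta$ terms exactly. What remains is $e_1^2\,[E*(-ce_1+c\rho e_2)]$.

The second is the pairing $(13)(24)$, for which we need the self-energy (3.7) on the line. Expand its three factors $D=e_1+c\delta$. For $k\ne0$:

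- the terms with two $\delta$'s give $c^2g_{-1}$;
- the terms with one $\delta$ vanish, because $\Phi(1)=0$;
- the term with no $\delta$ is a multiple of $g_1$, by scaling.

Adding the subtraction $2c\Pi$ gives

$$
\Sigma=-c^2(g_{-1}-2\rho g_0+Jg_1)
$$

for some $J(\epsilon)$. As $\epsilon\to0$ this must equal the leading large-$k$ term of (3.8), which is $-4|k|(\ell^2-2\ell+2+\frac32\zeta_2)$ with $\ell=\ln(|k|/\mu)$. Matching at $\ell=0$ gives

$$
J=1+2\epsilon+\big(2+\tfrac12\zeta_2\big)\epsilon^2+O(\epsilon^3). \tag{3.12}
$$

The coefficients of $\ell$ and $\ell^2$ then agree as well.

All integrands now follow from (3.10)–(3.12). The residue is the coefficient of $1/\epsilon$ after replacing $e_j$ by $c/j$.

| Graph | Integrand | Residue | Weight and tensor |
|---|---|---|---|
| $(1,1,1)$ | $e_1^2\Pi=-c(e_1-\rho e_2)$ | $2$ | $\frac12M^{ab}T_{ab}$ |
| $(1,1,2)$ | $e_1^2(D*\Pi)=-c^2\big(e_1-2\rho e_2+\frac{\rho}{1-\epsilon}e_3\big)$ | $-\frac83(2+\zeta_2)$ | $\frac14Q_0^{ab}T_{ab}$ |
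| $(1,2,1)$, $(2,1,1)$ | $e_1(D*D)\Pi=-2c^2\big(e_1-(\lambda+\rho)e_2+\lambda\rho e_3\big)$ | $0$ | not needed |
| $(2,2,0)$ | $E(D*D)^2=-4c^2(e_1-2\lambda e_2+\lambda^2e_3)$ | $\frac{16}3\zeta_2$ | $\frac18K^{ab}\cdot K^{cd}T_{abcd}$ |
| $(12)(34)$ | $e_1^3\Pi^2=c^2(e_1-2\rho e_2+\rho^2e_3)$ | $\frac43(2+\zeta_2)$ | $\frac12Q_1^{ab}T_{ab}$ |
| $(14)(23)$ | $-c^2\rho\big(e_2-\frac{(1+\epsilon)(1-\zeta_2\epsilon^2)}{2(1-\epsilon)}e_3\big)$ | $\frac{16}3$ | $\frac12Q_2^{ab}T_{ab}$ |
| $(13)(24)$ | $e_1^2\Sigma=-c^2(e_1-2\rho e_2+Je_3)$ | $-\frac{16}3(1+\zeta_2)$ | $\frac12Q_3^{ab}T_{ab}$ |
| bubble | $e_1^2\,[D*(E^2(D*D))]=2c^2\big(e_1-(\lambda+\rho)e_2+\frac\lambda{1-\epsilon}e_3\big)$ | $\frac83(2+\zeta_2)$ | $\frac14Q_4^{ab}T_{ab}$ |

Multiply each residue by its tensor and its loop number, and add. By the last relation in (2.2),

$$
K^{ab}\!\cdot K^{cd}\,T_{abcd}=K^{ab}\!\cdot K^{cd}\,\nabla_a\nabla_b\nabla_c\nabla_dT+2(Q_3+Q_4)^{ab}\nabla_a\nabla_bT+\xi^a\nabla_aT
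$$

for a vector field $\xi$ independent of $T$. Since $\xi$ acts on $T$ and $f$ alike, it is a reparametrization and can be dropped. The sum is then (1.4).

It remains to pass to the field $\tilde T$ of (1.1). Let $t=-\ln\mu$. At leading order $\partial_tf=\alpha'H$, and under this flow [13]

$$
\partial_t|K|^2=\alpha'\big(\nabla^2|K|^2-2q_0+4q_1-4q_3+2q_4\big).
$$

Differentiating $\tilde T$ and using $\partial_tT=T+LT$, we obtain

$$
\begin{aligned}
-\beta_{\tilde T}={}&\tilde T+L\tilde T-\alpha'|K|^2-\alpha'^2q_1+\frac{\zeta_2\alpha'^2}2\Big[q_0-q_1+2q_3-2q_4\\
&+(H\cdot K^{ab})(H\cdot K_{ab}+M_{ab})-\nabla^a\nabla^b\tilde T\,\nabla_a\nabla_b\tilde T\Big]+O(\alpha'^3).
\end{aligned} \tag{3.13}
$$

At zero field strength, [2] has $\frac{\alpha'}3(2|K|^2+H^2)$ in place of $-\alpha'|K|^2$. That calculation sets the normal displacement to zero. The boundary condition instead makes it $\frac12K_{ab}y^ay^b+\cdots$, and its action contributes at order $\alpha'$.

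As an example, take a D1-brane tube of radius $r$ with constant $T$ and constant Euclidean flux $b=2\pi\alpha'F$. By Sect. 2 it is equivalent to a helix of curvature $\kappa=1/[r(1+b^2)]$ and torsion $b\kappa$. Its partition function per unit area is proportional to

$$
\sqrt{1+b^2}\;e^{-T}\Big[1-\alpha'\kappa^2+\frac{\alpha'^2\kappa^4}2\big(\zeta_2-5+(4+\zeta_2)b^2\big)+O(\alpha'^3)\Big].
$$

**Checks**

Neither of the following comparisons was used in the derivation.

*Stationarity.* At $T=0$, a conformal brane should be a stationary point of $Z$. Put $Y=M^{ab}K_{ab}$. Simons' identity [13] gives

$$
\int q_0=\int\big(|\nabla H|^2-H\cdot Y+2q_1-2q_3+q_4\big),
$$

and the Gauss equation gives $R_{ab}=H\cdot K_{ab}-M_{ab}$. Up to terms quadratic in $H+2\alpha'Y$, (1.1) then becomes

$$
Z\simeq{\cal N}\int\sqrt h\,\Big[1+\alpha'R+\alpha'^2\Big(\frac12R^2-R_{ab}R^{ab}+\frac{\zeta_2}2(q_1-q_4)\Big)\Big]. \tag{3.14}
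$$

The $\zeta_2$ term is the flat-space form of the superstring correction of [9]. For a D1-brane it is the first non-topological correction in (3.14).

Vary (3.14) and substitute $H=-2\alpha'Y$ in the correction terms. The Euler–Lagrange expression is $H+2\alpha'Y$ plus $\alpha'^2$ times

$$
K^{ab}(4Q_2-2\nabla^2M)_{ab}+2\zeta_2\Big[(K^{ab}\!\cdot K^{cd})\nabla_a\nabla_bK_{cd}+K^{ab}(-Q_0+Q_1-2Q_3+2Q_4)_{ab}\Big].
$$

For $H=0$, Simons' identity gives $\nabla^2M=2(Q_0-Q_1-Q_2+2Q_3-Q_4)$. The normal part of $\nabla_a\nabla_b\nabla_c\nabla_df$ is $\nabla_a\nabla_bK_{cd}-(K_{cd}\cdot K_{be})K_a{}^e$. With these two relations, the expression above equals the normal part of the three-loop coefficient of $Lf$. This tests each three-loop tensor structure in (1.4).

*The circle.* This comparison is off shell. With $x=\alpha'/r^2$, our results give

$$
Z\propto x^{-1/2}\big[1-x+\tfrac12(\zeta_2-5)x^2\big],\qquad\partial_tx=2x^2+4x^3+(16+4\zeta_2)x^4 .
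$$

The scheme-independent coupling $G\propto Z^{-2}$, normalized by $G=x+\cdots$, therefore obeys

$$
\partial_tG=2G^2+4G^3+(16+2\zeta_2)G^4+\cdots. \tag{3.15}
$$

Lukyanov and Zamolodchikov [8] proposed that $Z$ is a normalized Wronskian of $\Psi''(v)=e^{2t}\exp(e^v)\Psi$. Put $a=e^v/2$, $z=e^t\,{\rm Ei}(a)$ and $m=d\ln z/dv=a-1-1/a+\cdots$. Then $\sqrt m\,\Psi$ obeys the modified Bessel equation in $z$, with slowly varying squared order $-1/(4m^2)+\cdots$.

Its small-$z$ form gives $Z^2\propto m\,[1-\zeta_2/(4m^2)+\cdots]$, with $m$ evaluated at $z=2e^{-\gamma}$. At fixed $z$ we have $\partial_tm=-(1+1/m+2/m^2+\cdots)$. These two relations reproduce (3.15), including both the rational and the $\zeta_2$ part of the last coefficient.
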